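\documentclass[fleqn]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\title{{\Large A note on logical equivalence and uniform derivability conditions}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{prob}[thm]{Problem}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\PA}{\mathsf{PA}}
\newcommand{\IS}{\mathsf{I}\Sigma_1}
\newcommand{\PR}{\mathrm{Pr}}
\newcommand{\PRL}{\mathrm{Pr}_\emptyset}
\newcommand{\Prf}{\mathrm{Prf}}
\newcommand{\Con}{\mathsf{Con}}
\newcommand{\Fml}{\mathsf{Fml}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\head}{\mathrm{head}}
\newcommand{\tail}{\mathrm{tail}}
\newcommand{\s}{\mathsf{s}}
\newcommand{\gdl}[1]{\ulcorner#1\urcorner}
\newcommand{\D}[1]{\mathbf{D#1}}
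\newcommand{\DU}[1]{\mathbf{D#1^U}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\BU}[1]{\mathbf{B}_{#1}^{\mathbf{U}}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\EU}{\mathbf{E^U}}
\newcommand{\LE}{\mathbf{LE}}
\newcommand{\LEU}{\mathbf{LE^U}}
\newcommand{\SC}{\mathbf{\Sigma_1 C}}
\newcommand{\SCU}{\mathbf{\Sigma_1 C^U}}
\newcommand{\PCU}{\mathbf{PC^U}}
\newcommand{\CB}{\mathbf{CB}}
\newcommand{\CBE}{\mathbf{CB}_\exists}

\begin{document}

\maketitle

\begin{abstract}
We prove uniform provable $\Sigma_1$-completeness for every formula which satisfies the uniform first derivability condition and is uniformly invariant under equivalence in pure first-order logic.
This improves theorems of Buchholz and Kurahashi.
For this hypothesis and three stronger ones, and for every $k$, we then determine exactly how many free variables must be allowed in order to obtain $\Sigma_1$-completeness for formulas with $k$ free variables.
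For $\Sigma_1$ provability predicates, invariance for formulas with two free variables already yields L\"ob's theorem.
With one free variable, all of Buchholz's conditions together are compatible with the provability of Hilbert--Bernays' consistency statement.
\end{abstract}

\section{Introduction}

The laborious step in a full proof of G\"odel's second incompleteness theorem is to show, inside arithmetic, that true $\Sigma_1$ sentences are provable.
Hilbert and Bernays \cite{HB39} included a form of this fact among their derivability conditions, and L\"ob's third condition \cite{Lob55} is a special case of it.
Let $\Phi(x)$ be a formula meant to express provability in a theory $T$, and let $S$ be a metatheory.
We write $\Box\varphi$ for $\Phi(\gdl{\varphi(\vec{\dot{x}})})$, where $\vec{x}$ lists the free variables of $\varphi$.
Then the uniform version of provable $\Sigma_1$-completeness reads as follows.
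\begin{description}
\item[$\SCU$] $S \vdash \sigma \to \Box\sigma$ for every $\Sigma_1$ formula $\sigma$.
\end{description}

Buchholz \cite{Buc93} found that $\SCU$ follows from the uniform versions $\DU{1}$ and $\DU{2}$ of the first two derivability conditions.
The main theorem of Kurahashi \cite[Theorem 2.20]{Kur20} derives it from the first condition $\D{1}$ and uniform monotonicity.
\begin{description}
\item[$\BU{2}$] If $T \vdash \varphi \to \psi$, then $S \vdash \Box\varphi \to \Box\psi$.
\end{description}
Later, Kurahashi \cite{Kur25} considered the weaker condition $\EU$, in which both implications are replaced by equivalences.
He proved $\Sigma_1$-completeness for sentences from $\D{1}$, $\EU$ and an existential converse Barcan condition $\CBE$.
Adding closure under conjunction, he obtained the unprovability of $\Con^L_\Phi :\equiv \neg\Phi(\gdl{0 \neq 0})$ for $\Sigma_1$ provability predicates.

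Each of these hypotheses requires $\Phi(x)$ to respect equivalence in $T$.
We show that, given $\DU{1}$, it is enough to respect equivalence in pure logic.
\begin{description}
\item[$\LEU$] If $\varphi \leftrightarrow \psi$ is logically valid, then $S \vdash \Box\varphi \leftrightarrow \Box\psi$.
\end{description}
We also ask how much uniformity such theorems need.
Let $\LE^{(m)}$ be the restriction of $\LEU$ to formulas with at most $m$ free variables in total, and similarly for the other conditions.
The implications for $\Sigma_1$ formulas $\Phi(x)$ are displayed below.

\begin{center}
\begin{tikzpicture}
\tikzset{dc/.style={draw, rounded corners}}
\node[dc] (a) at (0,2.4) {$\DU{1}, \DU{2}$};
\node[dc] (b) at (3.6,2.4) {$\D{1}, \BU{2}$};
\node[dc] (c) at (7.4,2.4) {$\D{1}, \EU, \CBE$};
\node[dc] (d) at (7.4,1.2) {$\D{1}, \EU$};
\node[dc] (e) at (3.6,1.2) {$\DU{1}, \LEU$};
\node[dc] (f) at (0,1.2) {$\SCU$};
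\node[dc] (g) at (3.6,0) {$\D{1}, \LE^{(2)}$};
\node[dc] (h) at (0,0) {$\SC^{(0)}$};
\node[dc] (i) at (7.4,0) {$\nvdash \Con^L_\Phi$};
\foreach \x/\y in {a/b,b/c,c/d,d/e,e/f,e/g,f/h,g/h,g/i}
  \draw[double,->] (\x) -- (\y);
\end{tikzpicture}
\end{center}

In Section \ref{Sec:DC}, we state a replacement theorem for true $\Sigma_1$ formulas and deduce that $\DU{1}$ and $\LEU$ imply $\SCU$.
We also deduce L\"ob's theorem for $\Sigma_1$ formulas satisfying $\D{1}$ and $\LE^{(2)}$, which answers Problem 2.22 of \cite{Kur20}.
Then we state the exact number of variables needed for $\SC^{(k)}$.
It is $\max\{2, k+1\}$ in the theorems of Buchholz and Kurahashi, and $k+2$ for logical equivalence.
For $\EU$ it is $\max\{2,k+1\}$, except that three variables are needed when $k = 1$.

In Section \ref{Sec:MT}, we prove the replacement theorem and the upper bounds.
As in \cite{Buc93,Kur20}, the argument rests on induction in $S$ and on the unary form of numerals.
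The new point is to regard the free variables under $\Box$ as the counters of a machine.

In Section \ref{Sec:W}, we show that our hypothesis is strictly weaker than the earlier ones, and we prove the lower bounds.
Those for $k \geq 1$ assume that $S$ is $\Sigma_1$-sound, for example that $S = \PA$.
The witness for $k = 0$ also answers Problem 2.17.2 of \cite{Kur20}.

\section{Derivability conditions}\label{Sec:DC}

We work in the setting of \cite{Kur20}.
Fix consistent recursively axiomatized theories $\PA \subseteq S \subseteq T$ in the language $\mathcal{L}_A = \{0, \s, +, \times, \leq\}$, and a natural G\"odel numbering.
The numeral $\overline{n}$ is $\s^n(0)$.
Primitive recursive terms such as $\gdl{\varphi(\vec{\dot{x}})}$ and $\dot{\neg}x$ are abbreviations.
We write $\vdash \varphi$ for provability in first-order logic with equality.

A \textit{provability predicate} of $T$ is a formula weakly representing the set of theorems of $T$ in $\PA$.
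We write $\PR_\tau(x)$, $\PR_{[T_0]}(x)$ and $\PRL(x)$ for the usual predicates based on a numeration $\tau(v)$, on a finite set $T_0$ of axioms, and on pure logic, respectively.
By \textit{reflexiveness} we mean the fact that an extension of $\PA$ in $\mathcal{L}_A$ proves $\PR_{[T_0]}(\gdl{\varphi(\vec{\dot{x}})}) \to \varphi(\vec{x})$ for each of its finite subtheories $T_0$ and each $\varphi$.
We also fix a single sentence $I$ axiomatizing $\IS$.
See \cite{HP93} for these matters.

Unless we say otherwise, $\Phi(x)$ is an arbitrary formula.
Note that $\Box\varphi$ has the same free variables as $\varphi$.
Besides $\Con^L_\Phi$, we use Hilbert--Bernays' consistency statement $\Con^H_\Phi :\equiv \forall x(\Fml(x) \land \Phi(x) \to \neg\Phi(\dot{\neg}x))$.

\begin{defn}
The following are required for all formulas.
\begin{description}
\item[$\DU{1}$] If $T \vdash \varphi$, then $S \vdash \Box\varphi$.
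\item[$\DU{2}$] $S \vdash \Box(\varphi \to \psi) \to (\Box\varphi \to \Box\psi)$.
\item[$\BU{l}$ ($l \geq 1$)] If $T \vdash \bigwedge_{0<i<l}\varphi_i \to \varphi_l$, then $S \vdash \bigwedge_{0<i<l}\Box\varphi_i \to \Box\varphi_l$.
\item[$\EU$] If $T \vdash \varphi \leftrightarrow \psi$, then $S \vdash \Box\varphi \leftrightarrow \Box\psi$.
\item[$\LEU$] If $\vdash \varphi \leftrightarrow \psi$, then $S \vdash \Box\varphi \leftrightarrow \Box\psi$.
\item[$\PCU$] $S \vdash \PRL(\gdl{\varphi(\vec{\dot{x}})}) \to \Box\varphi$.
\item[$\CB$] $S \vdash \Box\forall\vec{x}\,\varphi \to \forall\vec{x}\,\Box\varphi$.
\item[$\CBE$] $S \vdash \exists\vec{x}\,\Box\varphi \to \Box\exists\vec{x}\,\varphi$.
\end{description}
Here $\vec{x}$ lists all free variables of $\varphi$.
For a condition $\mathbf{X^U}$, let $\mathbf{X}^{(m)}$ be its restriction to instances in which the formulas concerned have at most $m$ free variables in total.
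The local condition $\mathbf{X}$ is $\mathbf{X}^{(0)}$.
\end{defn}

In \cite{Kur20}, local conditions also cover open formulas with undotted variables.
We never need these instances as hypotheses, and the local conditions asserted of our witnesses hold in this wider sense too.

Clearly $\BU{2} \Rightarrow \EU \Rightarrow \LEU$.
Also $\D{1}$ and $\EU$ imply $\DU{1}$, since every theorem of $T$ is equivalent in $T$ to $0=0$.
The following replacement theorem is proved in the next section.

\begin{thm}\label{Rep}
Suppose that $\Phi(x)$ satisfies $\LEU$.
If $\sigma$ is a $\Sigma_1$ formula and $\vdash (I \to \sigma) \to (\varphi \leftrightarrow \psi)$, then
\[
S \vdash \sigma \to (\Box\varphi \leftrightarrow \Box\psi).
\]
If $\sigma$, $\varphi$ and $\psi$ have at most $k$ free variables in total, then $\LE^{(k+2)}$ suffices.
\end{thm}

It yields our improvement of \cite[Theorem 2.20]{Kur20}.

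\begin{thm}\label{MT}
$\DU{1}$ and $\LEU \Rightarrow \SCU$ and $\PCU$.
More generally, under these two hypotheses, if $\sigma$ is $\Sigma_1$ and $T \vdash \sigma \to \varphi$, then $S \vdash \sigma \to \Box\varphi$.
\end{thm}
\begin{proof}
Let $A$ be the conjunction of $I$ and the universal closure of $\sigma \to \varphi$.
Then $\vdash (I \to \sigma) \to (A \to \varphi)$, and hence $\vdash (I \to \sigma) \to (\varphi \leftrightarrow A \lor \varphi)$.
By Theorem \ref{Rep},
\[
S \vdash \sigma \to (\Box\varphi \leftrightarrow \Box(A \lor \varphi)).
\]
Since $T \vdash A$, we have $S \vdash \Box(A \lor \varphi)$ by $\DU{1}$.
Thus $S \vdash \sigma \to \Box\varphi$.
For $\SCU$, take $\varphi :\equiv \sigma$.
For $\PCU$, take $\sigma :\equiv \PRL(\gdl{\varphi(\vec{\dot{x}})})$ and use reflexiveness.
\end{proof}

In particular, $\CBE$ can be omitted from the theorem of \cite{Kur25}, and its conclusion can be made uniform.
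The next proposition shows that the general conclusion of Theorem \ref{MT} cannot be extended, even for the usual provability predicates.

\begin{prop}\label{Exact}
For any formulas $\chi(\vec{x})$ and $\varphi(\vec{x})$, the following are equivalent:
\begin{enumerate}
\item $S \vdash \chi \to \Box\varphi$ for every $\Phi(x)$ satisfying $\DU{1}$ and $\LEU$.
\item $S \vdash \chi \to \PR_\tau(\gdl{\varphi(\vec{\dot{x}})})$ for every $\Sigma_1$ numeration $\tau(v)$ of $T$ in $\PA$.
\item There is a $\Sigma_1$ formula $\sigma$ with $S \vdash \chi \to \sigma$ and $T \vdash \sigma \to \varphi$.
\end{enumerate}
\end{prop}
\begin{proof}
$(3 \Rightarrow 1)$ is Theorem \ref{MT}, and $(1 \Rightarrow 2)$ is clear.
Assume 2, and let $\alpha(v)$ be a $\Sigma_1$ formula binumerating the axioms of $T$ in $\PA$.
The Fixed Point Lemma gives a sentence $\theta$ such that, for $\tau(v) :\equiv \alpha(v) \land \forall z \leq v\, \neg\Prf_S(\gdl{\theta}, z)$,
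\[
\PA \vdash \theta \leftrightarrow \forall\vec{x}\,(\chi \to \PR_\tau(\gdl{\varphi(\vec{\dot{x}})})).
\]
If $S \nvdash \theta$, then $\tau(v)$ numerates $T$, contrary to 2.
So $S \vdash \theta$.
Then $\PA$ proves that $\tau(v)$ holds only of members of a certain finite set $T_0$ of axioms of $T$.
By reflexiveness, $\sigma :\equiv \PR_{[T_0]}(\gdl{\varphi(\vec{\dot{x}})})$ is as required.
\end{proof}

Theorem \ref{Rep} can also take the place of $\D{2}$ in the proof of L\"ob's theorem.
Compare the fixed point calculations for substitutable operators in \cite[Chapter 4]{Smo85}.

\begin{thm}\label{Lob}
Let $\Phi(x)$ be a $\Sigma_1$ formula satisfying $\LE^{(2)}$, and let $\varphi$ be a sentence.
\begin{enumerate}
\item If $\D{1}$ holds and $T \vdash \Box\varphi \to \varphi$, then $T \vdash \varphi$. In particular, $\D{1}$ implies $T \nvdash \Con^L_\Phi$.
\item If $\E$ holds, then $S \vdash \Box(\Box\varphi \to \varphi) \to \Box\varphi$.
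\end{enumerate}
\end{thm}
\begin{proof}
Take a $\Sigma_1$ sentence $\sigma$ with $\PA \vdash \sigma \leftrightarrow \Box\lambda$, where
\[
\lambda :\equiv ((I \to \sigma) \lor \Box\varphi) \to \varphi.
\]
Since $(I \to \sigma) \to (\lambda \leftrightarrow \varphi)$ is a tautology, Theorem \ref{Rep} gives $S \vdash \sigma \to (\Box\lambda \leftrightarrow \Box\varphi)$.
Hence $S \vdash \sigma \to \Box\varphi$.
As $T$ contains $S$ and proves $I$, we obtain
\[
S \vdash \Box\lambda \to \Box\varphi \quad\text{and}\quad T \vdash \lambda \leftrightarrow (\Box\varphi \to \varphi).
\]
Clause 2 follows at once.
Under the assumptions of clause 1, we have $T \vdash \lambda$, so $S \vdash \Box\lambda$, so $S \vdash \Box\varphi$, and therefore $T \vdash \varphi$.
\end{proof}

Thus no $\Sigma_1$ formula satisfies $\D{1}$, $\BU{2}$ and $T \vdash \Con^L_\Phi$.
This is a negative answer to \cite[Problem 2.22]{Kur20}.
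The assumption $\Phi \in \Sigma_1$ cannot be dropped, and $\Con^L_\Phi$ cannot be replaced by the two weaker consistency statements of that paper \cite[Fact 4.3 and Proposition 4.10]{Kur20}.

Our second main result gives the sharp form of Theorem \ref{MT} and of its predecessors.

\begin{thm}\label{Var}
Fix $k \geq 0$ and a row of the following table, and let $\mu$ be the corresponding entry.
\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{l|ccc}
 & $k = 0$ & $k = 1$ & $k \geq 2$ \\ \hline
$\B_l^{(m)}$ for all $l \geq 1$ & $2$ & $2$ & $k+1$ \\
$\D{1}$ and $\B_2^{(m)}$ & $2$ & $2$ & $k+1$ \\
$\D{1}$ and $\E^{(m)}$ & $2$ & $3$ & $k+1$ \\
$\DU{1}$ and $\LE^{(m)}$ & $2$ & $3$ & $k+2$
\end{tabular}
\end{center}
\begin{enumerate}
\item If $m \geq \mu$, then the conditions of the row imply $\SC^{(k)}$.
\item If $m < \mu$ and $S$ is $\Sigma_1$-sound, then some $\Sigma_1$ provability predicate of $T$ satisfies the conditions of the row but not $\SC^{(k)}$.
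\end{enumerate}
\end{thm}

Section \ref{Sec:W} also provides the following non-implications, all witnessed by $\Sigma_1$ provability predicates.
\begin{itemize}
\item $\{\D{1}, \EU\} \not\Rightarrow \CBE$ and $\{\DU{1}, \LEU\} \not\Rightarrow \E$ (Proposition \ref{Strict}).
\item $\{\DU{1}, \CB\} \cup \{\B_l^{(1)} : l \geq 1\} \not\Rightarrow T \nvdash \Con^H_\Phi$ (Theorem \ref{One}).
\item $\{\D{1}, \LEU\} \not\Rightarrow \SCU$ (Proposition \ref{WLE}.2).
\end{itemize}

\section{Proofs of Theorems \ref{Rep} and \ref{Var}.1}\label{Sec:MT}

The only property of the coding used in this section is the following.
Its first two cases come from the definition of the dot notation, and the third is \cite[Lemma 3.2]{Kur20}.

\begin{lem}\label{Sub}
If $t$ is $0$, a variable $y$, or $\s(y)$, and $t$ is free for $x$ in $\varphi$, then $\PA \vdash (\Box\varphi)[t/x] \leftrightarrow \Box(\varphi[t/x])$.
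\end{lem}

An \textit{$m$-counter machine} has counters $r_1, \ldots, r_m$ and finitely many states, including an initial state $q_0$ and a final state $h$.
It has finitely many transitions $(q, o, q')$ with $q \neq h$, where $o$ is one of the first three operations below.
A machine \textit{with loading} has, in addition, read-only inputs $x_1, \ldots, x_k$ and may use the fourth operation.
Given a family $(\theta_q)$ of formulas indexed by the states, each transition $(q,o,q')$ determines a \textit{step pair} $(\alpha, \beta)$ of the family.
\begin{center}
\begin{tabular}{ll|ll}
operation & applicable if & $\alpha$ & $\beta$ \\ \hline
$r_i := r_i + 1$ & always & $\theta_q$ & $\theta_{q'}[\s(r_i)/r_i]$ \\
$r_i := r_i - 1$ & $r_i > 0$ & $\theta_q[\s(r_i)/r_i]$ & $\theta_{q'}$ \\
zero test & $r_i = 0$ & $\theta_q[0/r_i]$ & $\theta_{q'}[0/r_i]$ \\
$r_i := x_j$ & $r_i = 0$ & $\theta_q[0/r_i]$ & $\theta_{q'}[x_j/r_i]$
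\end{tabular}
\end{center}
The machine is \textit{deterministic} if at most one transition is applicable to each configuration.

Let $H_q(\vec{r})$ be a natural $\Sigma_1$ formula saying that some finite run from $(q, \vec{r})$ reaches $h$.
For a machine with loading, it has $\vec{x}$ as further free variables.
We always choose $\vec{r}$ and the bound variables of $H_q$ to be fresh.
By adding or deleting the first step of a run, we see that for each step pair $(\alpha,\beta)$ of $(H_q)$,
\begin{equation}\label{eqH}
\IS \vdash \beta \to \alpha, \quad \text{and } \IS \vdash \alpha \leftrightarrow \beta \text{ if the machine is deterministic.}
\end{equation}
Also $\IS \vdash H_h$.

\begin{lem}\label{Run}
Let $(\eta_q)$ be a family such that $S \vdash \eta_h$ and $S \vdash \beta \to \alpha$ for each of its step pairs.
Then $S \vdash H_q \to \eta_q$ for every $q$.
\end{lem}
\begin{proof}
As there are finitely many states, a single formula expresses that a configuration $(q, \vec{r})$ satisfies $\eta_q(\vec{r})$.
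Provably in $S$, this property holds at the end of any run reaching $h$, and passes from each configuration of the run to the preceding one.
Apply induction in $S$ backwards along the run.
\end{proof}

The next lemma consists of standard constructions (see Minsky \cite[Chapters 11 and 14]{Min67}), with the counters counted.

\begin{lem}\label{Min}
Let $\sigma(x_1, \ldots, x_k)$ be $\Sigma_1$.
Let $m$ be $2$, $3$ or $k+1$ according as $k = 0$, $k = 1$ or $k \geq 2$.
Then there is a deterministic $m$-counter machine without loading such that $\IS \vdash \sigma(\vec{x}) \leftrightarrow H_{q_0}(\vec{x}, \vec{0})$.
\end{lem}
\begin{proof}
In $\IS$, the formula $\sigma$ is equivalent to $\exists y\, \delta$ for some $\Delta_0$ formula $\delta$.
A deterministic machine with enough counters can evaluate $\delta$ and search for $y$.
Two counters holding $(N, 0)$ suffice to multiply $N$ by a constant, to add a constant, and to divide by a constant with remainder.
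So they can simulate any number of counters $e_1, \ldots, e_n$, coded as $N = \prod_i p_i^{e_i}$ for distinct primes $p_1 = 2, p_2, \ldots, p_n$.

For $k = 0$, we start this simulation from $N = 1$.
For $k = 1$, we first obtain $N = 2^x$ by doubling $N$ once for each unit removed from the input counter.

For $k \geq 2$, consider three counters holding $(x, y, 0)$, and call the first one active.
Repeat the following.
Move the content of the active counter into the other of the first two, adding $1$ to the third for each unit moved.
If that other counter is zero, stop.
Otherwise subtract $1$ from it, add $1$ to the third counter, and make it active.
This procedure ends with $(0, 0, x + d(d+1)/2)$, where $d = x+y$, so it computes Cantor's pairing function.
By iterating it, we code $\vec{x}$ in one counter and empty the others.
Then the case $k = 1$ applies.

Each loop, and the simulation itself, is verified by induction on the number of passes, applied to the $\Sigma_1$ statement that the expected configuration is reached.
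So the verification goes through in $\IS$.
\end{proof}

The following two lemmas are needed only for the exact numbers of variables when $k \geq 1$.
Let $\head(z)$ be the quotient that is left when $z$ is divided by $27$ repeatedly until a remainder $0$ occurs.
Let $\tail(z)$ be $z \bmod 29^l$, where $l$ is the position of the lowest zero digit of $z$ in base $29$, leading zeros included.
The next proof is a nested interval argument of the kind used in Schmidt's games \cite{Sch66}.

\begin{lem}\label{Dig}
$\PA \vdash \forall x \exists z\, (\head(z) = x \land \tail(z) = z)$.
\end{lem}
\begin{proof}
We argue in $\PA$.
Since $27$ and $29$ are multiplicatively independent, the usual pigeonhole argument shows that the ratios $29^j/27^i$ with $i, j \geq 1$ are dense in the positive rationals.
Choose $i, j \geq 1$ so that $\xi := (27x + \frac12)27^i$ and $\zeta := 29^j/2$ differ by at most $27^i/25$.
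Choose $t$ with $27^i/25 < 5^t \leq 27^i/5$.
Let $K_t$ be a block of $5^t$ consecutive integers within distance $5^t$ of $\xi$, and hence within $2 \cdot 5^t$ of $\zeta$.
Every $z \in K_t$ satisfies $\lfloor z/27^i \rfloor = 27x$ and $z < 29^j$.
So it suffices to find $z \in K_t$ whose digits are nonzero at the places $\lambda = 27^l$ $(l < i)$ in base $27$ and $\lambda = 29^l$ $(l < j)$ in base $29$.

For such a place $\lambda$ in base $b$, we must avoid $Z_\lambda := \bigcup_n [nb\lambda, nb\lambda + \lambda)$.
Since $b$ is odd, $\xi$ (for $b = 27$) or $\zeta$ (for $b = 29$) is congruent to $b\lambda/2$ modulo $b\lambda$.
Its distance from $Z_\lambda$ therefore exceeds $12\lambda$.
Hence $K_t$ misses $Z_\lambda$ whenever $\lambda > 5^{t-1}$.

Suppose that a block $K_{n+1}$ of length $5^{n+1}$ misses all $Z_\lambda$ with $\lambda > 5^n$, and cut it into five equal blocks.
Each base has at most one place with $5^{n-1} < \lambda \leq 5^n$.
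The gaps in this $Z_\lambda$ have length at least $26\lambda > 5^{n+1}$, so $Z_\lambda$ meets at most two of the five blocks.
Thus one of them, $K_n$, misses all $Z_\lambda$ with $\lambda > 5^{n-1}$.
The element of $K_0$ is as required.
\end{proof}

\begin{lem}\label{Two}
Let $\sigma(x_1, \ldots, x_k)$ be $\Sigma_1$.
\begin{enumerate}
\item There is a deterministic $2$-counter machine with loading such that $\IS \vdash \sigma(\vec{x}) \leftrightarrow H_{q_0}(0,0)$.
\item If $k = 1$, there is a $2$-counter machine without loading, not necessarily deterministic, such that $\PA \vdash \sigma(x) \leftrightarrow H_{q_0}(x, 0)$.
\end{enumerate}
\end{lem}
\begin{proof}
Both machines simulate a deterministic \textit{inner machine}, whose counters are coded by $U = \prod_{i \leq n} p_i^{e_i}$ with $p_1 = 2$ and all $p_i \neq 29$.
They answer certain queries of the inner machine through the finite control.
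Let $v(N)$ be the exponent of $29$ in $N$.
We make three observations.

(a) From $(N, 0)$ with $N$ odd, two counters can find the parity of $v(N)$ and restore $N$.
They replace the factors $29$ by factors $2$ one at a time, and then change them back.

(b) Having computed a unit class modulo a power of $29$, the inner machine can make $U$ an even member of that class without losing information.
It packs its memory into $e_2$, computes a suitable $e_1 \geq 1$, and clears its other counters.
Such an $e_1$ exists because $2$ is a primitive root modulo every power of $29$.
(It is one modulo $29$, and $2^{14}+1 = 5 \cdot 29 \cdot 113$.)

(c) Let $w \equiv 1 \pmod{29}$.
A \textit{probe} of $w$ at a unit class $y$ modulo $29^j$ is a query returning the parity of $v(N)$, for some $N > 0$ congruent modulo $29^j$ to a unit multiple of $w - y$.
With probes, the inner machine can compute $w$ modulo any power of $29$.
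Indeed, knowing $w$ modulo $29^j$ with $j \geq 1$, it probes at all classes $y$ modulo $29^{j+2}$ with $y \equiv w \pmod{29^j}$.
If $y \not\equiv w \pmod{29^{j+1}}$, then $v(N) = j$, while $v(N) = j+1$ for some $y$.
So some answer differs from the parity of $j$, and any such answer reveals $w$ modulo $29^{j+1}$.

1. The first counter holds $U$.
By loading $x_i$ into the second counter and emptying it again, the machine can add $w := 58x_i + 1$ to the first counter, and later subtract it.
So it can probe $w$ at $y$: take an even $U \equiv -y$ by (b), and apply (a) to $N = U + w$.

It can also test whether $x_i \leq U$.
It loads $x_i$ into the second counter and decrements both until one is zero.
From $(U - x_i, 0)$, it restores $U$ by adding $x_i$.
From $(0, x_i - U)$, it restores $U$ by loading $x_i$ into the first counter and subtracting the second.

The inner machine, with its memory packed, increases $e_1$ until $x_i \leq U$.
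It can compute this $U$, and so it knows a bound on $w$.
Then it finds $x_i$ by (c).
After doing this for every $i$, it searches for a witness to $\sigma(\vec{x})$.
Everything before this search takes primitive recursively bounded time, and is verified in $\IS$ as in Lemma \ref{Min}.

2. The machine multiplies $x$ by $27$, and then applies maps $N \mapsto 27N + d$ with $1 \leq d \leq 26$ any number of times.
The possible results are exactly the $z$ with $\head(z) = x$.
It replaces $z$ by $w := 29Pz + 1$, where $P = p_1 \cdots p_n$.
Since $w$ is prime to $P$, the simulation can be run on $Uw$ in place of $U$.
We give $P$ to the inner machine as its input.

To probe $w$ at $y$, take an even $U$ with $Uy \equiv 1$, and apply (a) to $N = Uw - 1$.
By (c), the inner machine can read successive base $29$ digits of $z$, and so it finds $\tail(z)$.
It searches for a witness to $\sigma(\head(\tail(z)))$, and clears its counters if it finds one.
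Then the machine recovers $z$ from $w$ and divides by $29$ until a remainder $0$ occurs.
It enters $h$ just in case the quotient is then $0$, that is, just in case $\tail(z) = z$.
Thus $\PA$ proves
\[
H_{q_0}(x,0) \leftrightarrow \exists z\,(\head(z) = x \land \sigma(\head(\tail(z))) \land \tail(z) = z).
\]
By Lemma \ref{Dig}, the right side is equivalent to $\sigma(x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Rep}]
Let $x_1, \ldots, x_k$ include the free variables of $\sigma$, $\varphi$ and $\psi$.
Take the deterministic machine of Lemma \ref{Two}.1 for $\sigma$.
(If $k = 0$, or if the full $\LEU$ is available, the machine of Lemma \ref{Min} does as well.)
Let $\vec{t}$ be its initial counter contents, so that $\IS \vdash \sigma \leftrightarrow H_{q_0}(\vec{t})$.
For a formula $\gamma$, put
\[
C(\gamma) :\equiv ((I \to \gamma) \land \psi) \lor (\neg(I \to \gamma) \land \varphi).
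\]
If $\IS \vdash \gamma \leftrightarrow \gamma'$, then $\vdash C(\gamma) \leftrightarrow C(\gamma')$.
Moreover $\vdash C(0=0) \leftrightarrow \psi$, and $\vdash C(\sigma) \leftrightarrow \varphi$ by hypothesis.
Hence for $\theta_q :\equiv C(H_q)$ we have
\[
\vdash \theta_h \leftrightarrow \psi \quad\text{and}\quad \vdash \theta_{q_0}[\vec{t}/\vec{r}] \leftrightarrow \varphi,
\]
and by (\ref{eqH}) the two members of each step pair of $(\theta_q)$ are logically equivalent.
All these equivalences have their free variables among $\vec{x}, r_1, r_2$, so $\LE^{(k+2)}$ applies to them.

By Lemma \ref{Sub}, the family $\eta_q :\equiv (\Box\theta_q \leftrightarrow \Box\psi)$ therefore satisfies the assumptions of Lemma \ref{Run}.
We get $S \vdash H_{q_0} \to (\Box\theta_{q_0} \leftrightarrow \Box\psi)$.
Substituting $\vec{t}$ for $\vec{r}$ and using Lemma \ref{Sub} again, we conclude $S \vdash \sigma \to (\Box\varphi \leftrightarrow \Box\psi)$.
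\end{proof}

\begin{proof}[Proof of Theorem \ref{Var}.1]
For the last row, note that the proof of Theorem \ref{MT} with $\varphi :\equiv \sigma$ uses only $\LE^{(k+2)}$ and $\D{1}^{(k)}$.

For the third row, take the machine of Lemma \ref{Min}.
By $\D{1}$ and $\E^{(m)}$, we have $S \vdash \Box H_h$.
By (\ref{eqH}), $\E^{(m)}$ and Lemma \ref{Sub}, Lemma \ref{Run} applies to the family $(\Box H_q)$.
Hence $S \vdash H_{q_0}(\vec{x}, \vec{0}) \to \Box(H_{q_0}(\vec{x}, \vec{0}))$, and one more use of $\E^{(m)}$ gives $S \vdash \sigma \to \Box\sigma$.

Since $\B_2^{(m)}$ implies $\E^{(m)}$, only the case $k = 1$ of the second row remains.
Here we use the machine of Lemma \ref{Two}.2 in the same argument.
Determinism is not needed, because $\B_2^{(2)}$ applies to the implications $\beta \to \alpha$ in (\ref{eqH}).
The first row follows from the second.
\end{proof}

\section{Witnesses for non-implications}\label{Sec:W}

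We first show that the hypothesis of Theorem \ref{MT} is strictly weaker than those of \cite{Kur20,Kur25}.

\begin{prop}\label{Strict}
Let $S = T = \PA$.
There are $\Sigma_1$ provability predicates $\Phi_1(x)$ and $\Phi_2(x)$ such that:
\begin{enumerate}
\item $\Phi_1(x)$ satisfies $\D{1}$ and $\EU$, but not $\CBE$.
\item $\Phi_2(x)$ satisfies $\DU{1}$ and $\LEU$, but not $\E$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\PR(x)$ be the usual predicate for $\PA$, and put $\iota :\equiv \PR(\gdl{0 \neq 0})$ and $\pi :\equiv \PR(\gdl{\iota})$.
The sentence $\pi$ is false, and $\PA \nvdash \pi \to \iota$ by L\"ob's theorem.
Let
\[
\Phi_1(x) :\equiv \PR(x) \lor (\pi \land \PR(\dot{\neg}x)), \qquad \Phi_2(x) :\equiv \PR(x) \lor (\pi \land \PRL(\dot{\neg}x)).
\]
These are $\Sigma_1$ provability predicates, and the positive assertions are inherited from $\PR(x)$ and $\PRL(x)$.

Let $\rho$ be Rosser's sentence, so that $\PA \vdash \PR(\gdl{\rho}) \lor \PR(\gdl{\neg\rho}) \to \iota$.
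For $\varphi(x) :\equiv x \neq 0 \land \rho$, we have $\PA \vdash \pi \to \Phi_1(\gdl{\varphi(0)})$ and $\PA \vdash \Phi_1(\gdl{\exists x\,\varphi}) \to \iota$.
So $\CBE$ fails for $\Phi_1(x)$.

By considering the one-element structure, $\PA$ proves $\neg\PRL(\gdl{0 \neq \s(0)})$.
Hence $\PA \vdash \Phi_2(\gdl{0 = \s(0)}) \to \iota$.
Since $\PA \vdash \pi \to \Phi_2(\gdl{0 \neq 0})$, the condition $\E$ fails for $\Phi_2(x)$.
\end{proof}

The remaining witnesses come from one construction.
The device of closing finitely many theorems under rules, and cutting the process off at a self-referential proof, is used in Visser \cite[Section 5]{Vis16} and in \cite[Proposition 4.12]{Kur20}.
We apply it to rules with numerical parameters.

\begin{defn}
A \textit{$k$-scheme} is a formula of $\mathcal{L}_A$ expanded by new constants $u_1, \ldots, u_k$, called \textit{parameters}.
It is \textit{full} if all $k$ parameters occur in it.
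The \textit{instance} $\varphi(\vec{a})$ of a $k$-scheme $\varphi$ at $\vec{a} \in \omega^k$ results from replacing each $u_i$ by $\overline{a_i}$.
A \textit{$k$-rule} $\varphi_1, \ldots, \varphi_l / \psi$, where $l \geq 0$, consists of $k$-schemes, and its instances are formed in the same way.
For a set $R$ of rules, $\Cl(R)$ is the least set of formulas closed under all instances of members of $R$.

An r.e.\ set $\mathcal{R}$ of rules is \textit{adequate} if all instances of its members preserve provability in $T$, and it contains every theorem of $T$ as a rule without premises.
\end{defn}

For example, the set $\mathcal{B}_k$ of all $k$-rules with $T \vdash \bigwedge_i \varphi_i \to \psi$ is adequate.
Given an adequate $\mathcal{R}$, fix a primitive recursive enumeration of it, and let $R_n$ consist of the first $n$ rules.
Let $\Cl(y, x)$ be a natural $\Sigma_1$ formula expressing $x \in \Cl(R_y)$.
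For a $\Sigma_1$ formula $g(y)$, put
\[
\Phi_g(x) :\equiv \exists y\,(g(y) \land \Cl(y, x)).
\]
Regarding a formula $\sigma(x_1, \ldots, x_k)$ as a $k$-scheme, let $D(R, \sigma) := \{\vec{a} \in \omega^k : \sigma(\vec{a}) \in \Cl(R)\}$.

\begin{lem}\label{Real}
Let $\mathcal{R}$ be adequate.
\begin{enumerate}
\item If $g(\overline{n})$ is true for every $n$, then $\Phi_g(x)$ is a $\Sigma_1$ provability predicate of $T$. Moreover, for each rule in $\mathcal{R}$, $\PA$ proves that $\Phi_g(x)$ is closed under all its instances.
\item Suppose that $S$ is $\Sigma_1$-sound, that a $\Sigma_1$ formula $\sigma$ binumerates $D \subseteq \omega^k$ in $\PA$, and that $D(R, \sigma) \neq D$ for every finite $R \subseteq \mathcal{R}$. Then for some $g$ as in clause 1, $\Phi_g(x)$ does not satisfy $\SC^{(k)}$.
\end{enumerate}
\end{lem}
\begin{proof}
1. In the standard model, the $\Sigma_1$ formula $\Phi_g(x)$ defines the set of theorems of $T$.
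So it is a provability predicate.
Take a rule in $R_n$, and note that $\PA \vdash g(\overline{n})$.
In $\PA$, if $y_1, \ldots, y_l$ witness $\Phi_g$ for the premises of an instance, then $\max\{n, y_1, \ldots, y_l\}$ witnesses it for the conclusion.

2. By adequacy and the consistency of $T$,
\begin{equation}\label{eqD}
D(R, \sigma) \subseteq D \quad \text{for every } R \subseteq \mathcal{R}.
\end{equation}
Take $\theta$ with $\PA \vdash \theta \leftrightarrow \forall\vec{x}\,(\sigma \to \Phi_g(\gdl{\sigma(\vec{\dot{x}})}))$, where $g(y) :\equiv \forall z < y\, \neg\Prf_S(\gdl{\theta}, z)$.
Suppose that $p$ codes an $S$-proof of $\theta$.
Then $\PA \vdash \Phi_g(x) \to \Cl(\overline{p}, x)$, and so $S \vdash \Cl(\overline{p}, \gdl{\sigma(\vec{a})})$ for every $\vec{a} \in D$.
By $\Sigma_1$-soundness and (\ref{eqD}), $D(R_p, \sigma) = D$, a contradiction.
Hence $S \nvdash \theta$, and every $g(\overline{n})$ is true.
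\end{proof}

By (\ref{eqD}), we may enlarge $R$ within $\mathcal{R}$ when we check the assumption of clause 2.

Next we describe when two instances coincide.
A \textit{slot} of a scheme is a maximal occurrence of a term of the form $\s^d(0)$ or $\s^d(u_i)$, and $d$ is its \textit{offset}.
A tuple $\vec{a}$ is \textit{$c$-spread} if $a_i > 2c$ for all $i$ and $|a_i - a_j| > 2c$ for all $i \neq j$.

\begin{lem}\label{Match}
Let $\varphi$ and $\psi$ be schemes.
\begin{enumerate}
\item The relation $\varphi(\vec{a}) \equiv \psi(\vec{b})$ is, provably in $\IS$, equivalent to a quantifier-free formula of the language $\{0, \s\}$ in $\vec{a}, \vec{b}$.
\item Suppose that both are $k$-schemes with offsets at most $c$, that $\varphi$ is full, that $\vec{a}$ is $c$-spread, and that $\varphi(\vec{a}) \equiv \psi(\vec{b})$.
Then, after a simultaneous permutation of the parameters of $\psi$ and the entries of $\vec{b}$, we have $|a_i - b_i| \leq c$ for all $i$, and $\varphi(\vec{a} + \vec{v}) \equiv \psi(\vec{b} + \vec{v})$ for all $\vec{v} \in \omega^k$.
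\end{enumerate}
\end{lem}
\begin{proof}
1. The maximal numerals in an instance are exactly the instances of the slots.
So two instances coincide if and only if the schemes agree outside their slots and corresponding slots have equal values.

2. A slot of $\varphi$ containing $u_i$ has value greater than $c$.
So it corresponds to a slot of $\psi$ containing some $u_j$, and $|a_i - b_j| \leq c$.
As $\vec{a}$ is $c$-spread, no $j$ serves two different $i$.
Since all $k$ indices $i$ occur, this correspondence is a permutation, which we may take to be the identity.
Then every $b_i$ exceeds $c$.
Hence corresponding slots contain the same parameter or both contain none, and the last assertion follows.
\end{proof}

We use the following published results.
A \textit{linear} subset of $\omega^n$ is one of the form $\vec{b} + \omega\vec{e}_1 + \cdots + \omega\vec{e}_l$, with \textit{base} $\vec{b} \in \omega^n$ and \textit{periods} $\vec{e}_i \in \omega^n$.
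A \textit{semilinear} set is a finite union of linear sets.

\begin{fact}\label{Facts}\leavevmode
\begin{enumerate}
\item \textup{(B\"uchi \cite{Bue62})} Every subset of $\omega$ definable in the monadic second-order theory of $(\omega, 0, \s)$ is ultimately periodic.
\item \textup{(Ginsburg and Spanier \cite{GS66})} The semilinear sets are exactly the sets definable in Presburger arithmetic.
\item \textup{(Eilenberg and Sch\"utzenberger \cite{ES69}; see also \cite{Hir94})} Every congruence on the monoid $(\omega^n, +)$ is a semilinear subset of $\omega^{2n}$.
\end{enumerate}
\end{fact}

Our first application shows that one variable never suffices.
The periodicity of Horn rules in one numerical variable, on which it rests, is familiar from temporal databases \cite{CI88}.

\begin{thm}\label{One}
There is a $\Sigma_1$ provability predicate $\Phi(x)$ of $T$ which satisfies $\DU{1}$, $\CB$ and $\B_l^{(1)}$ for all $l \geq 1$, and for which $\PA \vdash \Con^H_\Phi$.
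It does not satisfy $\SC$.
\end{thm}
\begin{proof}
Let $\mathcal{R}$ consist of $\mathcal{B}_1$ and all \textit{instantiation rules} $\forall\vec{x}\,\varphi(\vec{x}) / \varphi(\vec{u})$ whose premises have no parameters.
This set is adequate.
Put
\[
\kappa(y) :\equiv \forall x\,(\Fml(x) \land \Cl(y, x) \to \neg\Cl(y, \dot{\neg}x)), \qquad g(y) :\equiv \PR_{[\{I\}]}(\gdl{\kappa(\dot{y})}).
\]
By reflexiveness, $\PA \vdash g(y) \to \kappa(y)$.
As $\Cl(y,x)$ is provably monotone in $y$, it follows that $\PA \vdash \Con^H_{\Phi_g}$.
We show below that $\IS \vdash \kappa(\overline{n})$ for every $n$.
Then Lemma \ref{Real}.1 gives $\CB$ and all $\B_l^{(1)}$, and $\DU{1}$ follows from $\D{1}$ and $\CB$.
Also $\SC$ fails, because $\D{1}$ and $\SC$ imply $T \nvdash \Con^H_\Phi$ for $\Sigma_1$ formulas $\Phi(x)$ \cite[Theorem 2.9]{Kur20}.

Fix $n$.
Let $F$ be the finite set of schemes occurring in $R_n \cap \mathcal{B}_1$.
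Let $K$ be the set of conclusions of those instantiation rules in $R_n$ whose premises lie in $\Cl(R_n)$.
For $\varphi \in F$, let $N_\varphi := \{a : \varphi(a) \in \Cl(R_n)\}$.
Then
\begin{equation}\label{eqY}
\Cl(R_n) = \{\chi(\vec{b}) : \chi \in K,\ \vec{b} \text{ arbitrary}\} \cup \{\varphi(a) : \varphi \in F,\ a \in N_\varphi\}.
\end{equation}
By induction on derivations, $(N_\varphi)_{\varphi \in F}$ is the least family with the following properties:
\begin{itemize}
\item if $\varphi(a)$ is an instance of a member of $K$, then $a \in N_\varphi$;
\item if $\varphi(a) \equiv \psi(b)$ and $b \in N_\psi$, then $a \in N_\varphi$;
\item if $\varphi_1, \ldots, \varphi_l/\psi$ is in $R_n \cap \mathcal{B}_1$ and $a \in N_{\varphi_i}$ for all $i$, then $a \in N_\psi$.
\end{itemize}
By Lemma \ref{Match}.1, this is a monadic second-order definition over $(\omega, 0, \s)$.
So each $N_\varphi$ is ultimately periodic.

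Using existential Presburger definitions of the $N_\varphi$, write the right side of (\ref{eqY}) as a $\Sigma_1$ formula $Y(x)$.
By Lemma \ref{Match}.1, for each scheme $\psi$, the statement that $Y$ holds of $\psi(\vec{a})$ is equivalent in $\IS$ to a Presburger formula in $\vec{a}$.
Consider the statements that $Y$ is closed under each rule of $R_n$, and that $Y$ does not hold of both a formula and its negation.
They are thus equivalent in $\IS$ to true Presburger sentences, and $\IS$ proves every such sentence.
By $\Sigma_1$-induction on derivations, $\IS \vdash \Cl(\overline{n}, x) \to Y(x)$.
Therefore $\IS \vdash \kappa(\overline{n})$.
\end{proof}

This predicate satisfies $\D{1}$, $\B_2$ and $\CB$, so it answers \cite[Problem 2.17.2]{Kur20} affirmatively.
(The first part of that problem was settled in \cite{Kur25}.)
Since $\PA \vdash \Con^L_\Phi$ as well, two variables are necessary in Theorem \ref{Lob}.

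For the rest of the section, we assume that $S$ is $\Sigma_1$-sound.

\begin{prop}\label{WB}
For each $k \geq 1$, there is a $\Sigma_1$ provability predicate of $T$ which satisfies $\B_l^{(k)}$ for all $l \geq 1$, but not $\SC^{(k)}$.
\end{prop}
\begin{proof}
Every recursive set is binumerated in $\PA$ by a $\Sigma_1$ formula.
So, by Lemma \ref{Real} for $\mathcal{B}_k$, it suffices to find a recursive $D \subseteq \omega^k$ different from $D(R, \sigma)$ for every finite set $R$ of $k$-rules and every $k$-scheme $\sigma$.

Fix $R$ and $\sigma$.
Close $R$ under permutations of the parameters, which does not change $\Cl(R)$.
Let $F$ consist of $\sigma$ and the schemes in $R$, and let $c$ bound their offsets.
Let $Q \subseteq \omega^k$ be a cube with $N^k$ points, all of them $c$-spread.
Let $Q^+$ be the cube obtained by extending $Q$ by $c$ in every direction.
Put $W := \{\varphi(\vec{a}) : \varphi \in F,\ \vec{a} \in Q^+\}$.
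Let $B$ consist of the formulas $\varphi(\vec{a})$ with $\varphi \in F$ and $\vec{a} \in Q^+$ such that $\vec{a} \notin Q$ or $\varphi$ is not full.
We choose $N$ so large that
\[
|B| \leq |F|\left((N+2c)^k - N^k + (N+2c)^{k-1}\right) < N^k.
\]

For $X \subseteq B$, let $X^* \subseteq W$ be the closure of $X$ under the instances of $R$ at points of $Q^+$.
We claim that $\Cl(R) \cap W = (\Cl(R) \cap B)^*$.
The inclusion from right to left is clear, and we prove the other by induction on derivations.
A formula in $W \setminus B$ is $\varphi(\vec{a})$ with $\varphi$ full and $\vec{a} \in Q$.
By Lemma \ref{Match}.2, the last step of its derivation may be taken to be an instance at a point of $Q^+$.
The premises of that step lie in $W$, so the induction hypothesis applies to them.
This proves the claim.

Thus $D(R, \sigma) \cap Q$ is one of the sets $\{\vec{a} \in Q : \sigma(\vec{a}) \in X^*\}$ for $X \subseteq B$.
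These can be listed effectively, and there are fewer than $2^{|Q|}$ of them.
So we can compute a subset of $Q$ different from $D(R,\sigma) \cap Q$.
Do this for all pairs $(R, \sigma)$ in turn, taking every coordinate in each new cube larger than all coordinates used before.
The union $D$ of the chosen subsets is recursive and is as required.
\end{proof}

The exceptional entry in the third row of the table is related to the fact that deterministic two-counter machines are not universal on unencoded inputs.
The next proof adapts the arithmetic progression argument of Schroeppel \cite{Sch72} and of Ibarra and Tr\^an \cite{IT93} to reversible rules.

\begin{prop}\label{WE}
There is a $\Sigma_1$ provability predicate of $T$ which satisfies $\D{1}$ and $\E^{(2)}$, but not $\SC^{(1)}$.
\end{prop}
\begin{proof}
Call $X \subseteq \omega$ \textit{self-similar} if there are $a \neq b$ and $d, e > 0$ such that $a + td \in X \iff b + te \in X$ for all $t \in \omega$.
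There is an infinite recursive set $D$ which is not self-similar.
To construct it, go through all quadruples $(a,b,d,e)$ as above.
Choose $t$ such that $a+td$ and $b+te$ are distinct and exceed all numbers considered before, and put only the first of them into $D$.
Let $\sigma$ be a $\Sigma_1$ formula binumerating $D$ in $\PA$.

Let $\mathcal{R}$ consist of the theorems of $T$ and the $2$-rules $\varphi/\psi$ with $T \vdash \varphi \leftrightarrow \psi$.
Let $R \subseteq \mathcal{R}$ be finite, and closed under reversing its one-premise rules and under exchanging $u_1$ and $u_2$.
By Lemma \ref{Real}, it suffices to show that $D(R, \sigma)$ is self-similar if it is infinite.

Write $\theta \sim \theta'$ if the formulas $\theta$ and $\theta'$ are joined by a chain of instances of one-premise rules of $R$.
This is an equivalence relation, and $\Cl(R)$ is the union of the classes of the finitely many theorems listed in $R$.
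Let $F$ be a finite set of $2$-schemes containing $\sigma$ and the schemes in $R$, and closed under the exchange.
Let $c$ bound their offsets.
Let $G$ be the finite set of $1$-schemes $\varphi(u_1, \overline{j})$ and $\varphi(u_1, \s^j(u_1))$ for $\varphi \in F$ and $j \leq 2c$.
Then $G$ contains $\sigma$ and the theorems listed in $R$.
Moreover, if $\varphi \in F$ and $\varphi(\vec{a})$ is not an instance of a member of $G$, then $\varphi$ is full and $\vec{a}$ is $c$-spread.

On $F \times \omega^2$, let $(\varphi, \vec{a}) \approx (\psi, \vec{b})$ mean that $\varphi(\vec{a} + \vec{v}) \sim \psi(\vec{b} + \vec{v})$ for all $\vec{v} \in \omega^2$.
This equivalence relation is preserved by translations.
Identify the members of $F$ with the unit vectors of $\omega^F$.
Then $\approx$ is the restriction to $F \times \omega^2$ of the congruence that it generates on $\omega^F \times \omega^2$, because a translation with a nonzero $\omega^F$-part takes both members of a pair out of $F \times \omega^2$.
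By Fact \ref{Facts} and Lemma \ref{Match}.1, the following set is therefore semilinear for all $\alpha, \beta \in G$:
\[
P_{\alpha\beta} := \{(n, n') : \alpha(n) \equiv \varphi(\vec{a}) \text{ and } \beta(n') \equiv \psi(\vec{b}) \text{ for some } (\varphi, \vec{a}) \approx (\psi, \vec{b})\}.
\]
Write these sets as finite unions of linear sets, and let $L$ bound the first coordinates of all the bases.
If $(n, n') \in P_{\alpha\beta}$ and $n > L$, then a linear set containing $(n,n')$ has a period $(e, e')$ with $e > 0$.
Hence
\begin{equation}\label{eqP}
\alpha(n + te) \sim \beta(n' + te') \quad \text{for all } t.
\end{equation}

Suppose that $\alpha(n)$ and $\beta(n')$ are joined by a chain in which no intermediate formula is an instance of a member of $G$.
We claim that $(n, n') \in P_{\alpha\beta}$.
This is clear for a chain with no steps.
Otherwise, let the $i$-th step be the instance of $\varphi_i/\psi_i$ at $\vec{a}_i$, so that $(\varphi_i, \vec{a}_i) \approx (\psi_i, \vec{a}_i)$.
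Lemma \ref{Match}.2 applies to each intermediate formula $\psi_i(\vec{a}_i) \equiv \varphi_{i+1}(\vec{a}_{i+1})$.
Going along the chain and exchanging the parameters in step $i+1$ when necessary, we get $(\psi_i, \vec{a}_i) \approx (\varphi_{i+1}, \vec{a}_{i+1})$.
The claim follows by transitivity.

Now let $a \in D(R, \sigma)$.
Take a chain from $\sigma(a)$ to a theorem $\gamma$ listed in $R$, and cut it at the instances of members of $G$.
This gives a sequence $(\alpha_0, n_0) = (\sigma, a), \ldots, (\alpha_j, n_j) = (\gamma, 0)$ with $(n_i, n_{i+1}) \in P_{\alpha_i\alpha_{i+1}}$.
Let $(\alpha, n)$ be its first term with $n \leq L$.
By composing the relations (\ref{eqP}) up to this term, we find $d > 0$ and $d' \geq 0$ such that
\[
\sigma(a + td) \sim \alpha(n + td') \quad \text{for all } t.
\]
Indeed, we start with $(d, d') = (1,1)$, and a step with period $(e, e')$ replaces $(d, d')$ by $(de, d'e')$.

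If $D(R, \sigma)$ is infinite, then two distinct elements $a$ and $b$ give the same $(\alpha, n)$, with $d'$ zero for both or positive for both.
After rescaling $t$, we may assume that the two values of $d'$ are equal.
Then $\sigma(a + td) \sim \sigma(b + te)$ for some $d, e > 0$ and all $t$.
Thus $D(R, \sigma)$ is self-similar.
\end{proof}

For logical equivalence, the extra cost arises because $k$ of the parameters have to stay near the input.

\begin{prop}\label{WLE}\leavevmode
\begin{enumerate}
\item For each $k \geq 1$, there is a $\Sigma_1$ provability predicate of $T$ which satisfies $\DU{1}$ and $\LE^{(k+1)}$, but not $\SC^{(k)}$.
\item There is a $\Sigma_1$ provability predicate of $T$ which satisfies $\D{1}$ and $\LEU$, but not $\SC^{(1)}$.
\end{enumerate}
\end{prop}
\begin{proof}
1. Let $\mathcal{R}$ consist of all $T$-provable schemes, as rules without premises, and all $(k+1)$-rules $\varphi/\psi$ with $\vdash \varphi \leftrightarrow \psi$.
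Let $\sigma(x_1, \ldots, x_k)$ be
\[
(0 \times 0 = 0 \land \exists y\,(y \times y = x_1)) \lor \Bigl(0 \times 0 \neq 0 \land \bigwedge_i x_i + x_i = x_i\Bigr).
\]
It binumerates $D := \{\vec{a} : a_1 \text{ is a square}\}$ in $\PA$.
By Lemma \ref{Real}, it suffices to show that $D(R, \sigma) \neq D$ for each finite $R \subseteq \mathcal{R}$.
Let $F$ consist of $\sigma$ and the schemes in the one-premise rules of $R$, all regarded as $(k+1)$-schemes.

For $P \subseteq \omega$, expand $(\omega, 0, \s)$ to an $\mathcal{L}_A$-structure $M_P$ as follows.
The relation $\leq$ is empty, all products are $1$, and the sum of $a$ and $b$ is $a$ if $a \in P$ and $\s(a)$ otherwise.
Then $M_P \models \sigma(\vec{a})$ if and only if every $a_i$ is in $P$.
The structure $M_P$ is definable in $(\omega, 0, \s, P)$ by formulas independent of $P$.
By Hanf's theorem \cite{Han65}, the truth of a fixed sentence in successor structures with unary predicates depends only on the number of neighborhoods of each isomorphism type, for a fixed radius.
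So there is $c$ with the following property.
If $\varphi \in F$, $\vec{a}$ is $c$-spread, and no $b_j$ is within $c$ of $a_i$, then replacing $a_i$ by $a_i + 1$ in $P = \{a_1, \ldots, a_k\}$ does not change the truth value in $M_P$ of the universal closure of $\varphi(\vec{b})$.

This replacement does change the truth value of $\sigma(\vec{a})$.
Hence, if $\vec{a}$ is $c$-spread and $\vdash \varphi(\vec{b}) \leftrightarrow \sigma(\vec{a})$, then each $a_i$ is within $c$ of some $b_j$, and different $i$ need different $j$.
Thus $\vec{b} = f(\vec{a}, n)$ for some $n \in \omega$ and one of the finitely many maps $f$ that send $(\vec{a}, n)$ to a fixed permutation of $(a_1 + d_1, \ldots, a_k + d_k, n)$ with $|d_i| \leq c$.

For $c$-spread $\vec{a}$, consider the directed graph whose vertices $(\varphi, f, n)$, with $\varphi \in F$, represent the formulas $\varphi(f(\vec{a}, n))$.
There is an edge from $(\varphi, f, n)$ to $(\psi, f, n)$ when $\varphi/\psi \in R$, and there are edges between any two vertices representing the same formula.
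A derivation of $\sigma(\vec{a})$ is a chain of formulas logically equivalent to $\sigma(\vec{a})$.
So $\sigma(\vec{a}) \in \Cl(R)$ if and only if a vertex representing it can be reached from a vertex representing an instance of a rule of $R$ without premises.

By Lemma \ref{Match}.1, the edges and these two sets of vertices are first-order definable from $\vec{a}$ in $(\omega, 0, \s)$.
Reachability is then expressible with one set variable for each pair $(\varphi, f)$.
By Fact \ref{Facts}.1, the set of first entries of $c$-spread tuples in $D(R,\sigma)$ is ultimately periodic.
The corresponding set for $D$ consists of the squares greater than $2c$.
Hence $D(R, \sigma) \neq D$.

2. Let $\mathcal{R}$ consist of the theorems of $T$ and all rules $\varphi/\psi$ with $\vdash \varphi \leftrightarrow \psi$.
For finite $R \subseteq \mathcal{R}$, the set $\Cl(R)$ meets only finitely many classes of logically equivalent formulas.
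The sentences $\s(\overline{a}) \neq 0$ are pairwise logically inequivalent, as the finite rings $\mathbb{Z}/n\mathbb{Z}$ show.
So Lemma \ref{Real} applies to $\sigma(x) :\equiv \s(x) \neq 0$ and $D = \omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Var}.2]
It suffices to treat $m = \mu - 1$.
Theorem \ref{One} covers the column $k = 0$.
For $k \geq 1$, Proposition \ref{WLE}.1 covers the last row.
Proposition \ref{WE} covers the third row for $k = 1$, and Proposition \ref{WB} covers the remaining entries.
\end{proof}

Both Lemma \ref{Sub} and Lemma \ref{Match} use the unary numerals fixed in \cite{Kur20}, so our results leave the following question open.

\begin{prob}
For which other systems of numerals does Theorem \ref{MT} hold, and what becomes of the table in Theorem \ref{Var}?
\end{prob}

\end{document}
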